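\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\PS}{\mathrm{P}\Sigma}
\newcommand{\PO}{\mathrm{P}\Omega}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{An eight-dimensional representation of the McCool group of rank 3}
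\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem whether the McCool group $\PS_3$ of basis-conjugating automorphisms of $F_3$ is linear. We do not settle this problem. We show that the obstruction which rules out linearity for $\Aut(F_3)$ has no analogue for $\PS_3$. We construct a family of representations of $\PS_3$ on two copies of a quaternion algebra, in which the Brunnian words in any power of the generators of $F_3$ are Zariski dense in $\SO_8$. The family has integral members and unitary members. Over finite fields it exhibits $\PO_8^+(q)$ as a $\PS_3$-invariant quotient of $F_3$ for every odd $q\ge5$. The generic member is a candidate for a faithful representation, and we prove that every nontrivial word in its kernel must contain a subword of an explicit form.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group with basis $x_1,\ldots,x_n$. The \emph{McCool group} $\PS_n\le\Aut(F_n)$ consists of the automorphisms which send each $x_i$ to a conjugate of itself. It has finite index in the group of conjugating automorphisms, also known as the loop braid group or welded braid group \cite{Dam17}. It contains the pure braid group, as well as the inner automorphism group, which we identify with $F_n$.

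Braid groups are linear by the work of Bigelow and Krammer \cite{Big01,Kra02}, while $\Aut(F_n)$ is not linear for $n\ge3$ by the work of Formanek and Procesi \cite{FP92}. The groups in between are the subject of the following question.

\begin{question}[Bardakov {\cite[Problem 15.9]{Kou}}]\label{q_main}
Is the group of conjugating automorphisms, or equivalently $\PS_n$, linear for $n\ge3$?
\end{question}

For $\Aut(F_n)$ the obstruction lies in the inner automorphisms. Formanek and Procesi showed that every proper free factor of $F_n$ has virtually solvable image in every linear representation of $\Aut(F_n)$. Recently Hanany \cite{Han26} proved that in characteristic zero the image of $F_n$ itself is virtually unipotent. It is natural to look for a theorem of this kind for $\PS_3$. Such a theorem would have to allow for three sources of representations.
\begin{enumerate}
\item In the extensions of the Burau and Gassner representations to $\PS_3$ \cite{Bar05,PS22}, the image of $F_3$ is solvable.
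\item Deleting a generator gives a surjection $\PS_3\to\PS_2\cong F_2$. In the resulting representations one of the $x_i$ acts trivially.
\item The group $\PS_3$ acts on the free product of three groups of order two. The automorphism group of this free product is isomorphic to $\Aut(F_2)$, which is linear by \cite{DFG82} and the linearity of $B_4$. In the resulting representations the $x_i$ have finite order.
\end{enumerate}
These can be treated together. Call a word $w(x_1,x_2,x_3)$ \emph{Brunnian} if it becomes trivial when any one of the three letters is deleted; an example is $[x_3,[x_1,x_2]]$. For $m\ge1$ put
$$\Br_m:=\{w(x_1^m,x_2^m,x_3^m)\;|\;w\text{ is Brunnian}\}\le F_3.$$

\begin{defn}
A linear representation of $\PS_3$ is \emph{essential} if there is no $m\ge1$ for which the image of $\Br_m$ is virtually solvable.
\end{defn}

A faithful representation is essential. The representations in (a), (b) and (c) are not, and neither is anything built from them by the usual operations (Proposition \ref{prop_inessential}). We know of no essential representation in the literature. The analogue of Hanany's theorem would say that there are none, and this would answer Question \ref{q_main} in the negative for all $n\ge3$.

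We should say at once that this note does not answer Question \ref{q_main}, even for $n=3$. What we prove is that this analogue is false.

\begin{thm}[see \S\ref{ss_density}]\label{thm_main}
The group $\PS_3$ has essential representations. More precisely:
\begin{enumerate}
\item There is a representation $\rho:\PS_3\to\GL_8(\bZ)$, preserving a nondegenerate quadratic form, such that $\rho(\Br_m)$ is Zariski dense in $\SO_8$ for every $m\ge1$.
\item There is a representation $\rho$ of $\PS_3$ in the compact group $\SO(8)$ such that $\rho(\Br_m)$ is dense for every $m\ge1$.
\end{enumerate}
\end{thm}

The representations are given by six short formulas on $H\oplus H$, where $H$ is a quaternion algebra. The formulas make sense over any field of characteristic different from 2, and the image can be computed directly, with no appeal to strong approximation. Over finite fields this gives the following.

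\begin{thm}[see \S\ref{ss_finite}]\label{thm_finite}
For every odd prime power $q\ge5$ there is a surjection from $F_3$ onto the finite simple group $\PO_8^+(q)$ whose kernel is invariant under $\PS_3$, and under which none of $x_1,x_2,x_3$ is killed.
\end{thm}

The passage from a representation of a larger group to invariant simple quotients of a normal subgroup goes back to Lubotzky \cite{Lub11}. It was used for surface groups by Funar and Lochak \cite{FL18}, and for $F_2$ by Chen, Lubotzky and Tiep \cite{CLT}. What is new here is the representation.

Our family depends on four parameters. If its generic member $\rho_{\mathrm{gen}}$ is faithful on $F_3$, then $\PS_3$ is linear (Proposition \ref{prop_kernel}). In this direction we have only a partial result.

\begin{thm}[see \S\ref{section_kernel}]\label{thm_kernel}
Suppose that $w\in F_3$ is nontrivial and cyclically reduced, and that $\rho_{\mathrm{gen}}(w)=1$. Then, as a cyclic word, $w$ contains a subword $x_3ux_3^{-1}$ or $x_3^{-1}ux_3$, where $u\in\langle x_1,x_2\rangle$ is conjugate to a nontrivial power of $x_1$ or of $x_2$.
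\end{thm}

\subsection*{Organization of the paper}
In \S\ref{section_rep} we recall McCool's presentation, record some generalities on essential representations, and construct the family.

In \S\ref{section_image} we compute the image of $F_3$ using Eichler transformations, and deduce Theorems \ref{thm_main} and \ref{thm_finite}.

In \S\ref{section_kernel} we prove Theorem \ref{thm_kernel} and describe what remains open.

\section{The McCool group and its representation}\label{section_rep}

\subsection{The group $\PS_3$ and the free subgroup $F_3$}
For distinct $i,j\in\{1,2,3\}$, let $\alpha_{ij}$ be the automorphism of $F_3$ which sends $x_i$ to $x_jx_ix_j^{-1}$ and fixes the other two generators.

\begin{thm}[McCool \cite{McC86}]\label{thm_mccool}
The group $\PS_3$ is generated by the six elements $\alpha_{ij}$, subject to the defining relations
$$[\alpha_{ij},\alpha_{kj}]=1,\qquad[\alpha_{ij}\alpha_{kj},\alpha_{ik}]=1,\qquad\text{where }\{i,j,k\}=\{1,2,3\}.$$
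\end{thm}

The product $\alpha_{ij}\alpha_{kj}$ is conjugation by $x_j$. Under our identification of $F_3$ with the inner automorphisms we therefore have
$$x_1=\alpha_{21}\alpha_{31},\qquad x_2=\alpha_{12}\alpha_{32},\qquad x_3=\alpha_{13}\alpha_{23},$$
and the second family of relations says that $x_j$ commutes with $\alpha_{ik}$ and $\alpha_{ki}$. For $\varphi\in\PS_3$ and $w\in F_3$ we have $\varphi w\varphi^{-1}=\varphi(w)$. In particular $F_3$ is normal in $\PS_3$.

\begin{prop}\label{prop_kernel}
Let $\rho$ be a homomorphism from $\PS_3$ to any group. The subgroup $F_3\cap\ker\rho$ is invariant under $\PS_3$, and it is trivial if and only if $\rho$ is injective.
\end{prop}
\begin{proof}
The subgroup is normal in $\PS_3$, which is the first claim. If $\varphi\in\ker\rho$ is nontrivial, choose $w\in F_3$ with $\varphi(w)\ne w$. Then $\varphi w\varphi^{-1}w^{-1}=\varphi(w)w^{-1}$ is a nontrivial element of $F_3\cap\ker\rho$.
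\end{proof}

\subsection{Generalities on essential representations}

\begin{prop}\label{prop_inessential}
\leavevmode
\begin{enumerate}
\item A faithful representation of $\PS_3$ is essential.
\item A representation is not essential if it has virtually solvable image on $F_3$, or if some $x_i$ has finite order in it.
\item The representations over a given field which are not essential are closed under subquotients, duals, tensor products and extensions.
\end{enumerate}
\end{prop}
\begin{proof}
The group $\Br_m$ is a nontrivial normal subgroup of the free group $\langle x_1^m,x_2^m,x_3^m\rangle$ of rank 3. It is therefore a nonabelian free group, which gives (a). If $x_i^m$ acts trivially then so does $\Br_m$, which gives (b).

For (c), note that $\Br_{mm'}\subset\Br_m\cap\Br_{m'}$. Hence the direct sum of two inessential representations is inessential. The image of a subgroup in a subquotient, dual or tensor product is a quotient of its image in the direct sum. Its image in an extension has a nilpotent normal subgroup whose quotient is the image in the direct sum.
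\end{proof}

\subsection{The quadratic space}\label{ss_space}
Let $k$ be a field of characteristic different from 2, and let $H$ be a quaternion algebra over $k$. We write $u\mapsto\bar u$ for the conjugation, $N(u)=u\bar u$ for the norm, and $\tr u=u+\bar u$ for the trace. Thus $H=k\oplus H_0$, where $H_0$ is the space of elements of trace zero. When $H=M_2(k)$, the norm is the determinant.

Fix $\varepsilon\in k^\times$, and equip $V:=H\oplus H$ with the nondegenerate quadratic form
$$Q(u,v):=N(u)-\varepsilon N(v).$$
The associated bilinear form is $B(\xi,\eta):=Q(\xi+\eta)-Q(\xi)-Q(\eta)$. Explicitly,
$$B\big((u,v),(u',v')\big)=\tr(u\bar u')-\varepsilon\tr(v\bar v').$$
The \emph{scalar plane} is $\Pi:=k\oplus k\subset V$. Its orthogonal complement is $\Pi^\perp=H_0\oplus H_0$.

\subsection{The representation}\label{ss_rep}
Choose $a,b\in H$ of norm one, and $c,s\in k$ with $c^2-\varepsilon s^2=1$. Put
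$$r:=\begin{pmatrix}c&\varepsilon s\\ s&c\end{pmatrix}.$$
Define six linear maps of $V$ by
\begin{align*}
A_{21}(u,v)&=(aua^{-1},\,v), & A_{31}(u,v)&=(ua,\,va^{-1}),\\
A_{12}(u,v)&=(bub^{-1},\,v), & A_{32}(u,v)&=(ub,\,bv),\\
A_{13}(u,v)&=(cu+\varepsilon sv,\,su+cv), & A_{23}(u,v)&=(cu+\varepsilon s\bar v,\,s\bar u+cv).
\end{align*}
The first four lie in $\SO(V)$, since left and right multiplication by an element of norm one preserve $N$ and have determinant one. The map $A_{13}$ is $r\otimes1$ on $V=k^2\otimes H$, and it lies in $\SO(V)$ because $c^2-\varepsilon s^2=1$. The map $A_{23}$ is the conjugate of $A_{13}$ by the isometry $(u,v)\mapsto(u,\bar v)$.

\begin{prop}\label{prop_rep}
There is a representation $\rho=\rho_{a,b,r}:\PS_3\to\SO(V)$ with $\rho(\alpha_{ij})=A_{ij}$. The elements $X_j:=\rho(x_j)$ are given by
\begin{equation}\label{eq_X}
X_1(u,v)=(au,\,va^{-1}),\qquad X_2(u,v)=(bu,\,bv),\qquad X_3|_\Pi=r^2,\qquad X_3|_{\Pi^\perp}=1.
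\end{equation}
\end{prop}
\begin{proof}
We check the relations of Theorem \ref{thm_mccool}. Both $A_{21}A_{31}$ and $A_{31}A_{21}$ are equal to the map $X_1$ of \eqref{eq_X}. Both $A_{12}A_{32}$ and $A_{32}A_{12}$ are equal to $X_2$. The maps $A_{13}$ and $A_{23}$ preserve $\Pi$ and $\Pi^\perp$. On $\Pi$ both act as $r$. On $\Pi^\perp=k^2\otimes H_0$ we have $\bar u=-u$ and $\bar v=-v$, so they act as $r\otimes1$ and $r^{-1}\otimes1$ respectively. Thus they commute, and their product is $X_3$. This is the first family of relations.

It remains to show that $X_j$ commutes with $A_{ik}$ and $A_{ki}$.

\emph{The case $j=1$.} Left multiplications commute with right multiplications, so $X_1$ commutes with $A_{32}$. Since $\bar a=a^{-1}$, we have $\overline{va^{-1}}=a\bar v$ and $\overline{au}=\bar ua^{-1}$. Therefore
$$A_{23}X_1(u,v)=\big(a(cu+\varepsilon s\bar v),\,(s\bar u+cv)a^{-1}\big)=X_1A_{23}(u,v).$$

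\emph{The case $j=2$.} The map $X_2$ is left multiplication by $b$ on both summands. It commutes with $A_{31}$, which is a right multiplication on each summand, and with $A_{13}=r\otimes1$.

\emph{The case $j=3$.} The maps $A_{12}$ and $A_{21}$ are the identity on $\Pi$ and preserve $\Pi^\perp$. The map $X_3$ preserves $\Pi$ and is the identity on $\Pi^\perp$. So $X_3$ commutes with both.
\end{proof}

\begin{remark}\label{remark_powers}
The matrix $r^m$ has the same shape as $r$. By \eqref{eq_X}, the representation $\rho_{a^m,b^m,r^m}$ sends $x_j$ to $X_j^m$.
\end{remark}

\begin{remark}
The space $V$ underlies the octonion algebra obtained from $H$ by the Cayley--Dickson construction, and the formulas above resemble the multiplication operators of that algebra. We will not use this.
\end{remark}

\section{The image of $F_3$}\label{section_image}

\subsection{Eichler transformations}
Let $e\in V$ be a nonzero vector with $Q(e)=0$, and let $w\in e^\perp$. The associated \emph{Eichler transformation} (or Siegel transformation) is
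$$E(e,w)\xi:=\xi+B(\xi,e)w-B(\xi,w)e-Q(w)B(\xi,e)e.$$
For $w,w'\in e^\perp$, $\lambda\in k$ and any isometry $g$, we have
\begin{equation}\label{eq_eichler}
E(e,w)E(e,w')=E(e,w+w'),\qquad E(e,\lambda e)=1,\qquad gE(e,w)g^{-1}=E(ge,gw).
\end{equation}
The group $U_e:=\{E(e,w)\;|\;w\in e^\perp\}$ is the unipotent radical of the stabilizer of the line $ke$. We use the following standard fact about isotropic quadratic spaces of dimension at least 5: if $e,e'$ are singular and $B(e,e')\ne0$, then $U_e$ and $U_{e'}$ generate $\Omega(V)$, the commutator subgroup of the orthogonal group. See \cite[Chapter 11]{Tay92} for background. When $k$ is algebraically closed, $\Omega(V)=\SO(V)$.

From now until the end of this subsection, $H=M_2(k)$. For $g\in\SL_2(k)$ write
$$L_g(u,v):=(gu,v).$$

\begin{prop}\label{prop_generation}
Assume that $a,b$ generate an absolutely irreducible subgroup of $\SL_2(k)$, and that $cs\ne0$. Let $G\le\SO(V)$ be a subgroup which contains $X_1,X_2,X_3$, and $L_g$ for every $g\in\SL_2(k)$. Then $G$ contains $\Omega(V)$.
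\end{prop}
\begin{proof}
Let $E_{ij}\in M_2(k)$ be the matrix units, and put $e:=(E_{12},0)$ and $f:=(E_{11},0)$. Consider
$$W:=\{w\in e^\perp\;|\;E(e,\lambda w)\in G\text{ for all }\lambda\in k\}.$$
By \eqref{eq_eichler}, $W$ is a subspace which contains $e$ and is invariant under the stabilizer $G_e$ of the vector $e$ in $G$. We will show that $W=e^\perp$.

\emph{Step 1: $f\in W$.} Let $u=(u_{ij})$. Then $B((u,v),e)=-u_{21}$ and $B((u,v),f)=u_{22}$, while $Q(f)=B(e,f)=0$. Hence
$$E(e,\lambda f)(u,v)=(u-\lambda u_{21}E_{11}-\lambda u_{22}E_{12},\,v)=L_{1-\lambda E_{12}}(u,v),$$
and this map lies in $G$.

\emph{Step 2: $\Pi\subset W$.} Since $E_{12}$ has trace zero, $X_3\in G_e$. The projection of $f$ to $\Pi$ is $(\frac12,0)$, and $X_3$ is the identity on $\Pi^\perp$. Thus $W$ contains
$$2(X_3f-f)=(r^2-1)(1,0),$$
together with its image under $r^2$. Now
$$r^2=\begin{pmatrix}c^2+\varepsilon s^2&2\varepsilon cs\\2cs&c^2+\varepsilon s^2\end{pmatrix},\qquad\det(r^2-1)=-4\varepsilon s^2.$$
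As $cs\ne0$, the vectors $(1,0)$ and $r^2(1,0)$ span $\Pi$, and $r^2-1$ is invertible. So the two vectors we have found in $W$ span $\Pi$.

\emph{Step 3: $0\oplus H\subset W$.} The group $G_e$ contains
$$L_a^{-1}X_1:(u,v)\mapsto(u,va^{-1})\qquad\text{and}\qquad L_b^{-1}X_2:(u,v)\mapsto(u,bv).$$
By Step 2, $(0,1)\in W$. So $W$ contains $(0,v)$ for $v=1,\,a^{-1},\,b,\,ba^{-1}$. By the Cayley--Hamilton theorem and its polarization, these four matrices span the algebra generated by $a$ and $b$. By Burnside's theorem this algebra is $M_2(k)$.

The hyperplane $e^\perp$ is defined by $u_{21}=0$. It is spanned by $e$, $f$, $(1,0)$ and $0\oplus H$, so $W=e^\perp$ and $U_e\subset G$. Interchanging the indices 1 and 2 in the matrix units, the same argument gives $U_{e'}\subset G$ for $e':=(E_{21},0)$. Since $B(e,e')=-1$, we conclude that $\Omega(V)\subset G$.
\end{proof}

The elements $L_g$ will come from the following observation. For $u\in\langle x_1,x_2\rangle$, write $u(a,b)$ for the result of substituting $a,b$ for $x_1,x_2$.

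\begin{lemma}\label{lemma_two_letters}
If $u\in\langle x_1,x_2\rangle$ has exponent sums $i$ in $x_1$ and $j$ in $x_2$, then
$$\rho(u)(h,v)=\big(u(a,b)\,h,\;b^jva^{-i}\big)\qquad\text{for all }(h,v)\in V.$$
In particular, $\rho(F_3)$ contains $L_g$ for every $g$ in the commutator subgroup of $\langle a,b\rangle$.
\end{lemma}
\begin{proof}
This follows from \eqref{eq_X}, since the actions of $X_1$ and $X_2$ on the second summand commute.
\end{proof}

\subsection{Zariski density}\label{ss_density}

\begin{prop}\label{prop_density}
Let $k=\bC$. Assume that $a,b$ freely generate a free subgroup of $\SL_2(\bC)$, and that $r$ has infinite order. Then $\rho(\Br_m)$ is Zariski dense in $\SO(V)$ for every $m\ge1$.
\end{prop}
\begin{proof}
The hypotheses pass from $(a,b,r)$ to $(a^m,b^m,r^m)$. By Remark \ref{remark_powers} we may therefore assume $m=1$.

Proper algebraic subgroups of $\SL_2$ are virtually solvable. Hence the commutator subgroup of $\langle a,b\rangle$ is Zariski dense in $\SL_2$. By Lemma \ref{lemma_two_letters}, the Zariski closure $G$ of $\rho(F_3)$ contains every $L_g$. If $cs=0$ then $r^2=\pm1$, so we have $cs\ne0$. Proposition \ref{prop_generation} now gives $G=\SO(V)$.

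The Zariski closure of $\rho(\Br_1)$ is a normal subgroup of $G$. It is therefore either all of $\SO(V)$ or contained in $\{\pm1\}$. It contains
$$\rho([x_3,[x_1,x_2]])=[X_3,L_\gamma],\qquad\text{where }\gamma:=[a,b].$$
Both $X_3$ and $L_\gamma$ fix $0\oplus H_0$ pointwise, so their commutator is not $-1$. If it were $1$, then $L_\gamma$ would preserve the image of $X_3-1$, which is $\Pi$. Then $(\gamma,0)=L_\gamma(1,0)$ would lie in $\Pi$, and $\gamma$ would be a scalar. This is impossible in a nonabelian free group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For (a), take $H=M_2(\bQ)$ and
\begin{equation}\label{eq_integral}
a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad\varepsilon=2,\qquad(c,s)=(3,2).
\end{equation}
The matrices $a,b$ are free generators by Sanov's theorem, and $r$ has the eigenvalue $3+2\sqrt2$. The maps $A_{ij}$ and their inverses preserve the lattice $M_2(\bZ)\oplus M_2(\bZ)\cong\bZ^8$. Now apply Proposition \ref{prop_density}.

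For (b), take $k=\bR$, let $H$ be Hamilton's quaternions, and let $\varepsilon=-1$. Then $Q$ is positive definite. Choose $a,b$ to be free generators of a free subgroup of $\SU(2)$, and let $r$ be a rotation of infinite order. Since $H\otimes\bC\cong M_2(\bC)$, Proposition \ref{prop_density} shows that $\rho(\Br_m)$ is Zariski dense. Closed subgroups of $\SO(8)$ are real algebraic, so $\rho(\Br_m)$ is dense.
\end{proof}

\begin{remark}
Hanany's theorem \cite[Theorem 1.2]{Han26} states that for $n\ge3$, the inner automorphisms have virtually unipotent image in every finite-dimensional complex representation of $\Aut(F_n)$. So the representations of Theorem \ref{thm_main} do not occur as subquotients in the restriction of any such representation of $\Aut(F_3)$.
\end{remark}

\subsection{Finite fields}\label{ss_finite}

\begin{proof}[Proof of Theorem \ref{thm_finite}]
Let $k=\bF_q$ and $H=M_2(k)$. Choose a generating pair $a,b$ of $\SL_2(q)$. Since $q\ge5$, we may choose $c\notin\{0,1,-1\}$; put $s=1$ and $\varepsilon=c^2-1$. The form $Q$ is a sum of two hyperbolic forms, so $\Omega(V)=\Omega_8^+(q)$.

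The group $\SL_2(q)$ is perfect. By Lemma \ref{lemma_two_letters}, $\rho(F_3)$ contains every $L_g$, and so by Proposition \ref{prop_generation} it contains $\Omega(V)$.

For the reverse inclusion, note that $X_1$ and $X_2$ lie in the image of the perfect group $\SL_2(q)^4$, acting by left and right multiplication on the two summands. The element $X_3$ is the square of the element of $\SO(V)$ which acts as $r$ on $\Pi$ and trivially on $\Pi^\perp$. As $\Omega(V)$ has index two in $\SO(V)$, all three lie in $\Omega(V)$. Thus $\rho(F_3)=\Omega(V)$.

Compose $\rho$ with the map $\SO(V)\to\SO(V)/\{\pm1\}$. We obtain a homomorphism defined on $\PS_3$ which maps $F_3$ onto $\PO_8^+(q)$. Its kernel in $F_3$ is $\PS_3$-invariant by Proposition \ref{prop_kernel}. By \eqref{eq_X}, none of the $X_j$ is a scalar.
\end{proof}

\begin{remark}
For a prime $q=p\ge5$, the same proof applies to the reduction of \eqref{eq_integral} modulo $p$. In these quotients $x_1$ and $x_2$ have order $p$, and the order of $x_3$ tends to infinity with $p$.
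\end{remark}

\section{The kernel of the generic representation}\label{section_kernel}

Let $\mu,\nu,y,\lambda$ be independent indeterminates, let $K_0:=\bQ(\mu,\nu,y)$, and let $k:=K_0(\lambda)$. In $H=M_2(k)$ consider the rank one idempotents
$$p:=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad p':=\begin{pmatrix}y&y\\1-y&1-y\end{pmatrix}.$$
They satisfy $pp'p=yp$, so that $\tr((pp')^d)=y^d$ for $d\ge1$. The \emph{generic representation} $\rho_{\mathrm{gen}}$ is the one with
$$a=\mu p+\mu^{-1}(1-p),\qquad b=\nu p'+\nu^{-1}(1-p'),\qquad\varepsilon=1,\qquad c=\frac{\lambda+\lambda^{-1}}2,\qquad s=\frac{\lambda-\lambda^{-1}}2.$$

\subsection{A lemma on traces}

\begin{lemma}\label{lemma_traces}
Let $u\in\langle x_1,x_2\rangle$ be nontrivial, with exponent sums $i$ and $j$. Then:
\begin{enumerate}
\item $u(a,b)\ne1$.
\item $\tr u(a,b)+\tr(b^ja^{-i})\ne0$.
\item $\tr u(a,b)-\tr(b^ja^{-i})=0$ if and only if $u$ is conjugate to a power of $x_1$ or of $x_2$.
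\end{enumerate}
\end{lemma}
\begin{proof}
If $u$ is conjugate to $x_1^i$, both traces equal $\mu^i+\mu^{-i}$, and all three claims hold. The same goes for $x_2^j$.

Otherwise $u$ is conjugate to $x_1^{i_1}x_2^{j_1}\cdots x_1^{i_d}x_2^{j_d}$, with $d\ge1$ and all exponents nonzero. Substitute
$$a^m=\mu^{-m}+(\mu^m-\mu^{-m})p,\qquad b^m=\nu^{-m}+(\nu^m-\nu^{-m})p'$$
and expand. Every product of idempotents which occurs, other than $(pp')^d$, has a trace of degree less than $d$ in $y$. So $\tr u(a,b)$ is a polynomial in $y$ of degree exactly $d$, with leading coefficient
$$\prod_{t=1}^d(\mu^{i_t}-\mu^{-i_t})(\nu^{j_t}-\nu^{-j_t}).$$
This proves (a).

The trace of $b^ja^{-i}$ has degree at most one in $y$, so (b) and (c) follow if $d\ge2$. If $d=1$, then $i$ and $j$ are both nonzero. At $y=1$ the two traces become
$$\mu^i\nu^j+\mu^{-i}\nu^{-j}\qquad\text{and}\qquad\mu^{-i}\nu^j+\mu^i\nu^{-j},$$
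which are neither equal nor opposite.
\end{proof}

\subsection{Proof of Theorem \ref{thm_kernel}}
We compute the leading term of a trace in the variable $\lambda$. This is the classical method for recognizing free products of linear groups, as in \cite{Sha79}.

For $\eta=\pm1$ let $e_\eta:=(1,\eta)\in\Pi$. These vectors are singular, $B(e_{1},e_{-1})=4$, and $X_3e_\eta=\lambda^{2\eta}e_\eta$. Let
$$P_\eta\xi:=\tfrac14B(\xi,e_{-\eta})\,e_\eta$$
be the corresponding eigenprojections, and put $P_0:=1-P_1-P_{-1}$. Then
$$X_3^m=\lambda^{2m}P_1+\lambda^{-2m}P_{-1}+P_0.$$
The three projections, and $\rho_{\mathrm{gen}}(u)$ for $u\in\langle x_1,x_2\rangle$, are defined over $K_0$. If $u$ has exponent sums $i$ and $j$, then Lemma \ref{lemma_two_letters} gives
\begin{equation}\label{eq_corner}
B\big(\rho_{\mathrm{gen}}(u)e_{\eta'},\,e_{-\eta}\big)=\tr u(a,b)+\eta\eta'\tr(b^ja^{-i}).
\end{equation}

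\begin{proof}[Proof of Theorem \ref{thm_kernel}]
By Lemma \ref{lemma_traces}(a), $w$ does not lie in $\langle x_1,x_2\rangle$. It is not a power of $x_3$, because $X_3$ has infinite order. After a cyclic permutation we may therefore write
$$w=x_3^{m_1}u_1x_3^{m_2}u_2\cdots x_3^{m_d}u_d,$$
where $d\ge1$, every $m_t$ is nonzero, and every $u_t$ is a nontrivial element of $\langle x_1,x_2\rangle$. We read the indices modulo $d$.

Let $\eta_t$ be the sign of $m_t$, and put $M:=2\sum_t|m_t|>0$. The trace of $\rho_{\mathrm{gen}}(w)$ on $V$ is a Laurent polynomial in $\lambda$ over $K_0$. Its coefficient of $\lambda^M$ is the trace of
$$P_{\eta_1}\rho_{\mathrm{gen}}(u_1)\cdots P_{\eta_d}\rho_{\mathrm{gen}}(u_d),$$
which is
$$4^{-d}\prod_{t=1}^dB\big(\rho_{\mathrm{gen}}(u_t)e_{\eta_{t+1}},\,e_{-\eta_t}\big).$$
Since $\rho_{\mathrm{gen}}(w)=1$, one of the factors vanishes. By \eqref{eq_corner} and Lemma \ref{lemma_traces}(b),(c), for that index $t$ we have $\eta_{t+1}=-\eta_t$, and $u_t$ is conjugate to a power of $x_1$ or of $x_2$.
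\end{proof}

\begin{cor}
Let $C$ be the commutator subgroup of $\langle x_1,x_2\rangle$. Then $\rho_{\mathrm{gen}}$ is faithful on $\langle x_1,x_2\rangle$ and on $C*\langle x_3\rangle$. No nontrivial word in which all exponents of $x_3$ are positive lies in its kernel.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm_kernel} to a cyclic reduction of the word in question. For $C*\langle x_3\rangle$, note that no element of $C$ is conjugate to a nontrivial power of $x_1$ or $x_2$.
\end{proof}

\subsection{What remains open}
The exceptional subwords in Theorem \ref{thm_kernel} reflect relations of $\PS_3$. Since $\alpha_{23}$ commutes with $x_1$, we have
$$x_3x_1x_3^{-1}=\alpha_{13}x_1\alpha_{13}^{-1}.$$
The entries of $A_{13}^{\pm1}$ have degree one in $\lambda$, whereas those of $X_3^{\pm1}$ have degree up to two, so the expected leading term has to cancel. A proof of faithfulness would need to control repeated cancellations of this kind, and we have not been able to do so.

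\begin{question}
Is $\rho_{\mathrm{gen}}$ faithful on $F_3$?
\end{question}

By Proposition \ref{prop_kernel}, a positive answer would settle Question \ref{q_main} for $n=3$.

\end{document}
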